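\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{qn}[thm]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title{Forcing an induced subgraph with $m$ vertices and $f$ edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\sigma(m,f)$ be the upper density of the numbers of edges that force an induced subgraph with $m$ vertices and $f$ edges. Erd\H{o}s, F\"uredi, Rothschild and S\'os (1999) conjectured that $\sigma(m,f)=1/r$ for a certain family of pairs, where $r$ is an arithmetic parameter of the pair. The conjecture is known for all $r\notin\{3,4\}$. We determine $\sigma(m,f)$ in these two cases, and show that the conjecture fails infinitely often in each. For example, $\sigma(38,325)=5/16$.
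\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{order} of a graph is its number of vertices, and its \emph{size} is its number of edges. A graph \emph{contains} the pair $(m,f)$ if it has an induced subgraph of order $m$ and size $f$, and it \emph{avoids} $(m,f)$ otherwise. Throughout, we write $T(x)=\binom x2$. Tur\'an's theorem tells us exactly which sizes force an $n$-vertex graph to contain $(m,T(m))$.

In 1999, Erd\H{o}s, F\"uredi, Rothschild and S\'os \cite{EFRS} asked the same question for general pairs. Let $S_n(m,f)$ be the set of integers $e\in[0,T(n)]$ such that every graph of order $n$ and size $e$ contains $(m,f)$, and let
\[
\sigma(m,f)=\limsup_{n\to\infty}\frac{|S_n(m,f)|}{T(n)}.
\]
They showed that $\sigma(m,f)=1$ for exactly five pairs and that $\sigma(m,f)\le 2/3$ for all others. He, Ma and Zhao \cite{HMZ} improved $2/3$ to $1/2$, which is best possible. At the other extreme, Axenovich and Weber \cite{AW} found infinitely many pairs for which $S_n(m,f)$ is empty for all large $n$. The related problem in which only the size of the subgraph is prescribed was studied by Alon, Krivelevich and Sudakov \cite{AKS} and, for Ramsey graphs, solved by Kwan, Sah, Sauermann and Sawhney \cite{KSSS}.

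The main source of pairs with $\sigma(m,f)>0$ in \cite{EFRS} is the following. Call $(m,f)$ \emph{special} if there are positive integers $a,b,c$ with
\begin{equation}\label{eq:special}
f=T(a)=T(m)-T(b)=c(m-c).
\end{equation}
A \emph{$k$-cluster} is a disjoint union of $k$ cliques, possibly empty, which we call its \emph{blocks}. The \emph{rank} of a special pair is the least $r$ such that some $(r+1)$-cluster has order $m$ and size $f$. Erd\H{o}s, F\"uredi, Rothschild and S\'os proved that a special pair of rank $r\ge1$ satisfies $\sigma(m,f)\ge 1/r$, with equality when $r\ge 9$, and they made the following conjecture.

\begin{conj}[Erd\H{o}s--F\"uredi--Rothschild--S\'os \cite{EFRS}]\label{conj:efrs}
Every special pair of rank $r\ge 1$ satisfies $\sigma(m,f)=1/r$.
\end{conj}

The case $r=1$ follows from the lower bound. He, Ma and Zhao \cite{HMZ} proved the conjecture for $r=2$ and for $r\ge5$, leaving the cases $r=3$ and $r=4$ open. We show that it is false in both.

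\begin{thm}\label{thm:counter}
There are infinitely many special pairs of rank $3$ with $\sigma(m,f)=1/2$, one of which is $(59,630)$. There are infinitely many special pairs of rank $4$ with $\sigma(m,f)=5/16$, one of which is $(38,325)$.
\end{thm}

For these pairs of rank $4$, the ratio $|S_n(m,f)|/T(n)$ does not converge. It tends to $1/4$ along odd $n$, to $5/16$ along $n\equiv2\pmod 4$, and to $13/48$ along $n\equiv 0\pmod 4$.

Our main result replaces Conjecture~\ref{conj:efrs} by the correct formula. Together with the earlier results, it determines $\sigma(m,f)$ for every special pair of positive rank.

\begin{thm}\label{thm:main}
A special pair of rank $3$ has $\sigma(m,f)\in\{\frac13,\frac12\}$, and a special pair of rank $4$ has $\sigma(m,f)\in\{\frac14,\frac{13}{48},\frac5{16}\}$. The value is determined by which of thirteen explicit families of graphs have a member of order $m$ and size $f$.
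\end{thm}

The precise rule is Theorem~\ref{thm:exact}. For large $m$, away from three critical densities, it takes a simple form.

\begin{thm}\label{thm:large}
Let $\eps>0$ and let $m$ be large in terms of $\eps$. Let $(m,f)$ be a special pair of rank $r$, and put $\rho=f/T(m)$.
\begin{enumerate}
\item[\rm(i)] If $\frac13+\eps\le\rho\le\frac12-\eps$, then either $r\in\{2,3\}$ and $\sigma(m,f)=\frac12$, or $r=4$ and $\sigma(m,f)=\frac5{16}$.
\item[\rm(ii)] If $\frac14+\eps\le\rho\le\frac13-\eps$, then either $r=3$ and $\sigma(m,f)=\frac13$, or $r=4$ and $\sigma(m,f)=\frac{13}{48}$.
\item[\rm(iii)] If $\rho\le\frac14-\eps$, then $\sigma(m,f)=1/r$.
\end{enumerate}
\end{thm}

Our approach is adapted from the work of Lee, Letzter and Pokrovskiy \cite{LLP} on cycles with exactly $k$ chords. They find many complete bipartite graphs with no edges between them, so that the number of chords becomes a sum of squares in quantities that they can choose. When a congruence obstructs this, they sort the ways in which other vertices attach into finitely many patterns, and use a small gadget to shift the count. We apply this scheme to three or four cliques, where it yields a structure theorem for graphs that avoid $(m,f)$.

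Section~\ref{sec:overview} sketches the argument, and Section~\ref{sec:prelim} introduces the thirteen families. In Section~\ref{sec:cliques} we find large cliques with no edges between them. Section~\ref{sec:nt} contains the number theory, and Section~\ref{sec:structure} describes how the rest of the graph attaches to the cliques. The three theorems above are deduced in Section~\ref{sec:exact}.

\section{Proof overview}\label{sec:overview}

The \emph{density} of a pair $(n,e)$, or of a graph of order $n$ and size $e$, is $e/T(n)$. Fix a special pair $(m,f)$ of rank $3$ or $4$. Densities above $1/2$ never force $(m,f)$. A large graph that avoids $(m,f)$, and whose density is bounded away from $0$ and below $1/2$, contains three large cliques with no edges between them. If the density is below $1/3$, it contains four.

The size of a cluster is essentially the sum of the squares of its block sizes. Prescribing the order removes one variable. So the sizes of $3$-clusters of order $n$ are governed by a binary quadratic form, and have density zero. The sizes of $4$-clusters are governed by sums of three squares, and for even $n$ a positive proportion of sizes are missed.

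To attain the missing sizes, one has to perturb a cluster. We show that every substantial perturbation of three cliques includes one of seven patterns, and that every perturbation of four cliques includes one of six. Each pattern removes the arithmetic obstruction, and this can be used in two ways. If some pattern cannot produce $(m,f)$, then it supplies avoiding graphs of the missing sizes. If all the patterns produce $(m,f)$, then avoiding graphs are essentially clusters, and the missing sizes force $(m,f)$. The second alternative is responsible for the counterexamples.

\section{Preliminaries}\label{sec:prelim}

Two disjoint sets of vertices are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none are. A \emph{$k$-frame of size $L$} in a graph consists of $k$ pairwise anticomplete cliques, each with $L$ vertices. A family of graphs \emph{realises} $(n,e)$ if it has a member of order $n$ and size $e$.

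The following seven families consist of graphs obtained from a $3$-cluster with blocks $X_1,X_2,X_3$.
\begin{itemize}
\item $\A_i$, for $i\in\{0,1,2\}$: add a vertex that is complete to $i$ of the blocks $X_2,X_3$, is anticomplete to the other $2-i$, and has an arbitrary neighbourhood in $X_1$.
\item $\A_+$: add a matching between $X_1$ and $X_2$.
\item $\A_-$: delete a matching inside $X_1$.
\item $\A_i^*$, for $i\in\{2,3\}$: add a clique that is complete to $i$ blocks and anticomplete to the rest.
\end{itemize}
The matchings and the added clique may be empty. The next six families consist of graphs obtained from a $4$-cluster.
\begin{itemize}
\item $\B_i$, for $i\in\{0,2,3,4\}$: add a vertex that is complete to $i$ blocks and anticomplete to the rest.
\item $\B_+$: add one edge.
\item $\B_-$: delete one edge.
\end{itemize}
We call these the \emph{$\A$-families} and the \emph{$\B$-families}. A pair is \emph{$3$-flexible} if all seven $\A$-families realise it, and \emph{$4$-flexible} if all six $\B$-families realise it.

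An induced subgraph of a member of an $\A$-family is either a member of that family or a $3$-cluster. The same holds for $\B$-families and $4$-clusters. This gives the following.

\begin{obs}\label{obs:avoid}
Let $(m,f)$ be a special pair of rank $r$. If $r\ge3$ and an $\A$-family does not realise $(m,f)$, then all its members avoid $(m,f)$. If $r\ge4$, then all $4$-clusters avoid $(m,f)$, and so do all members of any $\B$-family that does not realise $(m,f)$.
\end{obs}

Say that a tuple $(x_1,\dots,x_k)$ of positive integers \emph{solves} $(n,e)$ if $\sum x_i=n$ and $\sum T(x_i)=e$.

\begin{obs}\label{obs:count}
Let $j\ge0$ be an integer.
\begin{enumerate}
\item[\rm(a)] For $i\in\{0,1,2\}$, if $(x_1,x_2,x_3)$ solves $(n-1+i,e-j)$ and $j\le x_1$, then $\A_i$ realises $(n,e)$.
\item[\rm(b)] If $(x_1,x_2,x_3)$ solves $(n,e-j)$ and $j\le\min\{x_1,x_2\}$, then $\A_+$ realises $(n,e)$. If it solves $(n,e+j)$ and $2j\le x_1$, then $\A_-$ realises $(n,e)$.
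\item[\rm(c)] Let $x,y,z\ge0$ be integers with $x+y+z\le n$. If $z(n-z)+xy=T(n)-e$, then $\A_2^*$ realises $(n,e)$. If $xy+yz+zx=T(n)-e$, then $\A_3^*$ realises $(n,e)$.
\item[\rm(d)] For $i\in\{0,2,3,4\}$, if a quadruple solves $(n-1+i,e)$, then $\B_i$ realises $(n,e)$. If a quadruple solves $(n,e\mp1)$, then $\B_\pm$ realises $(n,e)$.
\end{enumerate}
\end{obs}

\begin{proof}
For (a) and the first part of (d), remove one vertex from each of $i$ blocks (other than $X_1$, in the case of (a)) and add a single vertex complete to these blocks. This preserves the size. In (a), also join the new vertex to $j$ vertices of $X_1$. For (c), take blocks of sizes $x,y,z$ and count non-edges. The remaining statements are immediate.
\end{proof}

We write $R(s,t)$ for the Ramsey number, so that every graph on $R(s,t)$ vertices has a clique of size $s$ or an independent set of size $t$. We also use the bipartite Ramsey theorem: for every $m$ there is $t$ such that any two disjoint $t$-sets of vertices have $m$-subsets that are complete or anticomplete to each other. Finally, we need the following classical result.

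\begin{thm}[Erd\H{o}s--Stone \cite{ES}]\label{thm:es}
Let $k,s\ge1$ and $\eps>0$. Every sufficiently large graph of density at least $1-1/k+\eps$ has a complete $(k+1)$-partite subgraph with parts of size $s$.
\end{thm}

\section{Obtaining large anticomplete cliques}\label{sec:cliques}

The first lemma is essentially the argument behind the bound $\sigma(m,f)\ge1/r$ in \cite{EFRS}.

\begin{lem}\label{lem:frame}
For every special pair $(m,f)$ there is $t$ with the following property. Let $k,L\ge1$ and $\eps>0$, and let $G$ be a sufficiently large graph that avoids $(m,f)$ and has density in $[\eps,1/k-\eps]$. Then $G$ has no independent set of size $t$, and $G$ contains a $(k+1)$-frame of size $L$.
\end{lem}

\begin{proof}
Let $a,b,c$ be as in \eqref{eq:special}, and let $t$ be given by the bipartite Ramsey theorem for $m$. By Theorem~\ref{thm:es}, $G$ has a complete bipartite subgraph with parts of size $R(t+1,m)$. If both parts contain independent sets of size $m$, then $G$ has an induced $K_{c,m-c}$, which has $f$ edges. Hence $G$ has a clique of size $t+1$.

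Suppose that $G$ also has an independent set of size $t$. It meets the clique in at most one vertex. So there are a clique $Q$ and an independent set $I$, both of size $m$, that are complete or anticomplete to each other. If they are anticomplete, then $a$ vertices of $Q$ and $m-a$ vertices of $I$ span $T(a)=f$ edges. If they are complete, then $b$ vertices of $I$ and $m-b$ vertices of $Q$ span $T(m)-T(b)=f$ edges. Both are impossible.

Finally, apply Theorem~\ref{thm:es} to the complement of $G$. We obtain $k+1$ pairwise anticomplete sets of size $R(L,t)$ in $G$, and each of them contains a clique of size $L$.
\end{proof}

If $(m,f)$ has rank $r$, then an $(r+1)$-frame of size $m$ contains $(m,f)$. So, for large $n$,
\begin{equation}\label{eq:low}
e\in S_n(m,f)\quad\text{whenever}\quad \eps\le e/T(n)\le 1/r-\eps.
\end{equation}
The next lemma deals with high densities. With \eqref{eq:low}, it recovers the case $r=2$ of \cite{HMZ}.

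\begin{lem}\label{lem:high}
If $(m,f)$ is special of rank at least $2$ and $e\ge T(n)/2$, then $e\notin S_n(m,f)$.
\end{lem}

\begin{proof}
Note that $m\ge3$, and put $\bar f=T(m)-f=T(b)$. We claim that $\bar f>m^2/4$. Suppose not. Since $f=c(m-c)\le m^2/4$, both $f$ and $\bar f$ lie in $[m(m-2)/4,\,m^2/4]$. Thus $|T(a)-T(b)|\le m/2$. Moreover $a,b>m/2$, because $T(x)\le m(m-2)/8$ for $1\le x\le m/2$. If $a\ne b$ then $|T(a)-T(b)|\ge\min\{a,b\}>m/2$, so $a=b$. But then $f=T(m)-c(m-c)=T(c)+T(m-c)$, and the rank is at most $1$. This proves the claim.

It follows that the complement of any bipartite graph avoids $(m,f)$. Since $T(n)-e\le\lfloor n^2/4\rfloor$, there is such a graph of order $n$ and size $e$.
\end{proof}

\section{Number theory lemmas}\label{sec:nt}

In this section we find the sizes attained by clusters and by the thirteen families.

\begin{lem}\label{lem:three}
If a $3$-cluster has order $n$ and size $e$, then $(6e+3n-n^2)/2$ is an integer that is not $2$ modulo $4$. Moreover, $3$-clusters of order $n$ have only $o(n^2)$ distinct sizes.
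\end{lem}

\begin{proof}
Let the blocks have sizes $x,y,z$, and put $u=x-y$ and $v=y-z$. As $x^2+y^2+z^2=2e+n$, we have $6e+3n-n^2=2(u^2+uv+v^2)$. If a prime $p\equiv2\pmod3$ divides $u^2+uv+v^2$, then it divides both $u$ and $v$, so $p^2$ divides $u^2+uv+v^2$. The case $p=2$ gives the first statement. The product of $1-(p-1)/p^2$ over all such primes is $0$, so the integers of the form $u^2+uv+v^2$ have density zero. This gives the second.
\end{proof}

We use two consequences of Duke's equidistribution theorems \cite{Duke}, for lattice points on spheres and for CM points on the modular surface. For the extensions to non-squarefree integers and non-fundamental discriminants, see \cite{DSP} and \cite{CU}, respectively.

\begin{thm}[Duke]\label{thm:duke}
\leavevmode
\begin{enumerate}
\item[\rm(i)] Let $\Omega$ be a non-empty open subset of the unit sphere in $\mathbb R^3$. For every sufficiently large integer $D\not\equiv0,4,7\pmod 8$ there is $(u,v,w)\in\mathbb Z^3$ with $u^2+v^2+w^2=D$ and $(u,v,w)/\sqrt D\in\Omega$.
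\item[\rm(ii)] Let $\Omega$ be a non-empty open subset of the surface $H=\{(A,B,C)\in\mathbb R^3:4AC-B^2=1,\ A>0\}$. For every sufficiently large integer $\Delta\equiv0,3\pmod4$ there is $(A,B,C)\in\mathbb Z^3$ with $4AC-B^2=\Delta$ and $(A,B,C)/\sqrt\Delta\in\Omega$.
\end{enumerate}
\end{thm}

By compactness, (ii) shows that the rescaled integer points approximate all points of any fixed compact subset of $H$, uniformly as $\Delta\to\infty$.

\begin{lem}\label{lem:flex3}
For every $\eps>0$ and all large $n$, every pair $(n,e)$ of density in $[\frac13+\eps,\frac12-\eps]$ is $3$-flexible.
\end{lem}

\begin{proof}
Let $n'\in\{n-1,n,n+1\}$, and put $g(p)=2T(p)+T(n'-2p)$ for integers $p$ with $n'/3\le p<n'/2$. This function runs from $n^2/6+O(n)$ to $n^2/4+O(n)$ in steps of size $O(n)$. So for some $p$ we have $0\le e-g(p)=O(n)$. The triple $(p+h,p-h,n'-2p)$ solves $(n',g(p)+h^2)$ for $0\le h<p$. Take for $h$ the integer part of $\sqrt{e-g(p)}$, and then the next integer. We obtain triples that solve $(n',e-j)$ and $(n',e+j')$, where $0\le j,j'=O(\sqrt n)$, and whose first two entries exceed $n/4$. By Observation~\ref{obs:count}(a) and (b), the families $\A_0,\A_1,\A_2,\A_+,\A_-$ all realise $(n,e)$.

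Now put $\bar e=T(n)-e$, so that $\frac14+\frac\eps3\le\bar e/n^2\le\frac13-\frac\eps3$. The equation $z(n-z)+xy=\bar e$ is equivalent to
\[
4AC-B^2=4\bar e-n^2,\qquad\text{where }(A,B,C)=(x,\,n-2z,\,y).
\]
It has the real solution $x=y=z=\bar e/n$, for which $x+y+z\le(1-\eps)n$. The right-hand side is at least $\eps n^2$ and is $0$ or $3$ modulo $4$. After rescaling, the real solution lies in a compact subset of $H$ that depends only on $\eps$. So Theorem~\ref{thm:duke}(ii) gives an integer solution $(A,B,C)$ within distance $o(n)$ of it. Necessarily $B\equiv n\pmod2$. The corresponding $x,y,z$ are therefore positive integers with sum at most $n$, and $\A_2^*$ realises $(n,e)$.

Similarly, $xy+yz+zx=\bar e$ is equivalent to $4AC-B^2=4\bar e$, where $(A,B,C)=(x+z,\,2z,\,y+z)$. It has the real solution $x=y=z=\sqrt{\bar e/3}$, with sum at most $\sqrt{1-\eps}\,n$. In a nearby integer solution $B$ is even, so $x,y,z$ are again positive integers with sum at most $n$. Hence $\A_3^*$ realises $(n,e)$.
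\end{proof}

We turn to four blocks. Put
\[
D(n,e)=8e+4n-n^2,
\]
and call an integer \emph{excluded} if it has the form $4^h(8j+7)$ with $h,j\ge0$. An excluded integer is not a sum of three squares. The change of variables in the next proof goes back to Cauchy (see \cite{Nat}).

\begin{lem}\label{lem:four}
\leavevmode
\begin{enumerate}
\item[\rm(i)] If a $4$-cluster has order $n$ and size $e$, then $D(n,e)$ is not excluded.
\item[\rm(ii)] For every $\eps>0$ there is $D_0$ such that the following holds for large $n$. Suppose that $(n,e)$ has density in $[\frac14+\eps,\frac12-\eps]$, and that $D(n,e)=4^hD'$ with $h\ge 0$, $D'\ge D_0$ and $D'\not\equiv0,4,7\pmod8$. Then some quadruple solves $(n,e)$.
\end{enumerate}
\end{lem}

\begin{proof}
The real quadruples with sum $n$ are exactly those of the form
\[
(x_1,x_2,x_3,x_4)=\tfrac14(n+u+v+w,\ n+u-v-w,\ n-u+v-w,\ n-u-v+w).
\]
Here $4\sum x_i^2=n^2+u^2+v^2+w^2$. So $\sum T(x_i)=e$ if and only if $u^2+v^2+w^2=D(n,e)$. If the $x_i$ are integers then so are $u,v,w$, which proves (i).

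For (ii), write $D=D(n,e)$ and note that $\sqrt D\le(1-\eps)n$. Apply Theorem~\ref{thm:duke}(i) to $D'$, with $\Omega$ a small neighbourhood of $(1,0,0)$, and multiply the resulting point by $2^h$. We obtain integers with $u^2+v^2+w^2=D$ and $|u|+|v|+|w|\le(1+\eps)\sqrt D<n$. The corresponding $x_i$ are positive, and they remain so if $(u,v,w)$ is negated.

They are integers provided that $u,v,w$ have the parity of $n$ and $4$ divides $n+u+v+w$. If $n$ is odd, then $D\equiv3\pmod8$, so $u,v,w$ are odd, and the divisibility holds for $(u,v,w)$ or for its negative. If $n$ is even, then $4$ divides $D$, so $u,v,w$ are even. In this case $(n+u+v+w)/2$ has the parity of $(n^2+u^2+v^2+w^2)/4=2e+n$, which is even.
\end{proof}

The last lemma says that each $\B$-family repairs the obstruction in Lemma~\ref{lem:four}.

\begin{lem}\label{lem:flex4}
Let $\eps>0$, let $n$ be large, and let $(n,e)$ have density in $[\frac14+\eps,\frac12-\eps]$. If no $4$-cluster has order $n$ and size $e$, then $n$ is even and $(n,e)$ is $4$-flexible.
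\end{lem}

\begin{proof}
Consider pairs $(n',e')$ with $|n'-n|\le3$ and $|e'-e|\le1$. They satisfy $D(n',e')\ge\eps n^2$. Apply Lemma~\ref{lem:four}(ii) with $\eps/2$. It shows that a quadruple solves $(n',e')$ if $n'$ is odd, and also if $n'$ is even and $D(n',e')/4\not\equiv0,4,7\pmod8$.

Hence $n$ is even, and $N=D(n,e)/4=2e+n-n^2/4$ is $0$ modulo $4$ or $7$ modulo $8$. Since $N\equiv n/2\pmod 2$, we have $n\equiv0\pmod4$ in the first case and $n\equiv2\pmod4$ in the second. In both cases, each of the numbers
\[
D(n,e\pm1)/4=N\pm2,\qquad D(n+2,e)/4=N+1-n
\]
is $1$ or $2$ modulo $4$. So quadruples solve $(n,e\pm1)$ and $(n+2,e)$. Quadruples also solve $(n-1,e)$, $(n+1,e)$ and $(n+3,e)$, whose orders are odd. Now use Observation~\ref{obs:count}(d).
\end{proof}

\section{Structure of avoiding graphs}\label{sec:structure}

We now show that a graph which contains a large frame and avoids a flexible pair is close to a cluster. In both lemmas below, a vertex is not counted among its own non-neighbours.

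\subsection{Dealing with four cliques}

\begin{lem}\label{lem:struct4}
Let $(m,f)$ be $4$-flexible. If $G$ avoids $(m,f)$ and contains a $4$-frame of size $3m$, then $G$ is a $4$-cluster.
\end{lem}

\begin{proof}
Let $X_1,\dots,X_4$ be the frame. Call $I\subseteq\{1,2,3,4\}$ a \emph{type} of a vertex $v$ if $v$ has at least $m$ neighbours in $X_i$ for each $i\in I$, and at least $m$ non-neighbours in $X_i$ for each $i\notin I$. Every vertex has a type. If some vertex has a type $I$ with $|I|\neq1$, then every $m$-vertex member of $\B_{|I|}$ is an induced subgraph of $G$. One of these has $f$ edges, which is a contradiction.

So all types are singletons. If $v$ has type $\{i\}$, then it has fewer than $m$ non-neighbours in $X_i$, as otherwise $\emptyset$ would be a type. It has fewer than $m$ neighbours in each other $X_j$, as otherwise $\{i,j\}$ would be a type. Thus the sets $V_i$ of vertices of type $\{i\}$ partition $V(G)$, and $X_i\subseteq V_i$.

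Call a pair of vertices \emph{wrong} if it is a non-edge inside some $V_i$ or an edge between two different sets $V_i$. Suppose that $uv$ is wrong. Remove from the frame $u$, $v$ and all vertices that form a wrong pair with $u$ or $v$. At least $m$ vertices remain in each $X_i$. Together with $u$ and $v$, they induce a graph in which $uv$ is the only wrong pair. This graph has as induced subgraphs all $m$-vertex members of $\B_+$, or all those of $\B_-$, which is again a contradiction. So no pair is wrong.
\end{proof}

\subsection{Dealing with three cliques}

\begin{lem}\label{lem:struct3}
Let $(m,f)$ be $3$-flexible and let $t\ge1$. There is a constant $K$ with the following property. Suppose that $G$ has order $n$ and size $e$, avoids $(m,f)$, and has no independent set of size $t$. Suppose also that $G$ contains a $3$-frame of size $3m^2+3m$ but no $4$-frame of size $3m$. Then some $3$-cluster has order $n'$ and size $e'$, where $|n'-n|\le K$ and $|e'-e|\le K$.
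\end{lem}

\begin{proof}
Put $R=R(3m,t)$, so that any $R$ vertices of $G$ include a clique of size $3m$.

\begin{claim}\label{cl:mixed}
If $Y_1,Y_2,Y_3$ are pairwise anticomplete cliques in $G$, each with at least $2m$ vertices, then no vertex has both $m$ neighbours and $m$ non-neighbours in $Y_1$.
\end{claim}

\begin{proof}[Proof of the claim]
Such a vertex lies outside the three cliques. It is complete or anticomplete to some $m$-subset of $Y_2$, and likewise for $Y_3$. So for some $i\in\{0,1,2\}$, every $m$-vertex member of $\A_i$ is an induced subgraph of $G$. One of these has $f$ edges.
\end{proof}

Let $X_1,X_2,X_3$ be the given frame. For a vertex $v$, let $I(v)$ be the set of $i$ such that $v$ has at least $m$ neighbours in $X_i$. Let $V_i$ be the set of vertices with $I(v)=\{i\}$, so that $X_i\subseteq V_i$. Let $Z$ be the set of vertices with $|I(v)|\neq1$.

For $u\in V_i$ and any other vertex $v$, call $uv$ \emph{wrong} if it is an edge and $i\notin I(v)$, or a non-edge and $i\in I(v)$. This definition is symmetric when $u,v\notin Z$. By Claim~\ref{cl:mixed}, every vertex forms fewer than $m$ wrong pairs with each $X_i$. For a set $S$ of at most $3m$ vertices, let $X_i(S)$ consist of the vertices of $X_i\setminus S$ that form no wrong pair with $S$. Then $|X_i(S)|\ge3m$.

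\begin{claim}\label{cl:Z}
$|Z|<5R$.
\end{claim}

\begin{proof}[Proof of the claim]
Otherwise, $Z$ contains a clique $W$ of size $3m$ whose vertices $v$ all have the same set $I=I(v)$. This clique is complete to $X_i(W)$ for $i\in I$, and anticomplete to $X_i(W)$ for $i\notin I$. If $I=\emptyset$, we have found a $4$-frame of size $3m$. If $|I|\in\{2,3\}$, then every $m$-vertex member of $\A^*_{|I|}$ is an induced subgraph of $G$. Both are impossible.
\end{proof}

\begin{claim}\label{cl:degree}
Every vertex forms fewer than $R$ wrong pairs with each $V_i$.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose that $v$ forms $R$ wrong pairs with $V_1$, say. Then there is a clique $W\subseteq V_1$ of size $m$ all of whose vertices form wrong pairs with $v$. Put $S=W\cup\{v\}$. The sets $W\cup X_1(S)$, $X_2(S)$ and $X_3(S)$ are pairwise anticomplete cliques. The vertex $v$ is complete to one of $W$ and $X_1(S)$, and anticomplete to the other. This contradicts Claim~\ref{cl:mixed}.
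\end{proof}

\begin{claim}\label{cl:matching}
There are fewer than $108mR^2$ wrong pairs inside $V_1\cup V_2\cup V_3$.
\end{claim}

\begin{proof}[Proof of the claim]
The graph formed by these pairs has maximum degree less than $3R$. If it has at least $108mR^2=6m\cdot2(3R)^2$ edges, then a greedy choice gives an induced matching in it with $6m$ edges. Some $m$ of these edges all join $V_i$ to $V_j$, for the same $i\le j$. Let $S$ be the set of their ends. On the union of $S$ and the three sets $X_h(S)$, these $m$ pairs are the only wrong ones. Hence $G$ has as induced subgraphs all $m$-vertex members of $\A_+$ if $i\ne j$, and all those of $\A_-$ if $i=j$. This is a contradiction.
\end{proof}

Put $n_i=|V_i|$, and let $\lambda_i$ be the number of $v\in Z$ with $i\in I(v)$. By Claims~\ref{cl:Z}, \ref{cl:degree} and~\ref{cl:matching}, both $|Z|$ and the total number of wrong pairs are bounded in terms of $m$ and $t$. Therefore
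\[
e=\sum_{i=1}^3\big(T(n_i)+\lambda_in_i\big)+O(1)=\sum_{i=1}^3T(n_i+\lambda_i)+O(1),
\qquad n=\sum_{i=1}^3(n_i+\lambda_i)+O(1).
\]
The $3$-cluster with blocks of sizes $n_i+\lambda_i$ is as required.
\end{proof}

\section{Exact result}\label{sec:exact}

\subsection{Computing the density}

The following is the precise form of Theorem~\ref{thm:main}. Define
\[
\lambda(n)=\begin{cases}0&\text{if $n$ is odd,}\\ 1/4&\text{if $n\equiv2\pmod4$,}\\ 1/12&\text{if $n\equiv0\pmod4$.}\end{cases}
\]

\begin{thm}\label{thm:exact}
Let $(m,f)$ be a special pair of rank $r\in\{3,4\}$. Put $\theta=1/2$ if $(m,f)$ is $3$-flexible, and $\theta=1/3$ otherwise. Then, as $n\to\infty$,
\[
\frac{|S_n(m,f)|}{T(n)}=o(1)+\begin{cases}
\theta&\text{if $r=3$,}\\
\frac14&\text{if $r=4$ and $(m,f)$ is not $4$-flexible,}\\
\frac14+\lambda(n)\big(\theta-\frac14\big)&\text{if $r=4$ and $(m,f)$ is $4$-flexible.}
\end{cases}
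\]
In the last case, $\sigma(m,f)$ equals $5/16$ if $\theta=1/2$, and $13/48$ if $\theta=1/3$.
\end{thm}

\begin{proof}
Write $S_n=S_n(m,f)$. Fix a small $\eps>0$ and let $n$ be large. We ignore the sizes whose density is within $\eps$ of $0$, $\frac14$, $\frac13$ or $\frac12$, and let $\eps\to0$ at the end.

First, no size of density greater than $\theta$ lies in $S_n$. For densities above $1/2$, this is Lemma~\ref{lem:high}. If $\theta=1/3$, then some $\A$-family does not realise $(m,f)$, and its members avoid $(m,f)$ by Observation~\ref{obs:avoid}. By Lemma~\ref{lem:flex3}, they attain all remaining sizes of density between $1/3$ and $1/2$.

Second, there is a set $E_n$ of $o(n^2)$ sizes with the following property.
\begin{itemize}
\item[$(*)$] If $G$ has order $n$, size $e\notin E_n$ and density less than $\theta$, and $G$ avoids $(m,f)$, then $G$ contains a $4$-frame of size $3m$.
\end{itemize}
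If $\theta=1/3$, this follows from Lemma~\ref{lem:frame} with $k=3$ and $E_n=\emptyset$. If $\theta=1/2$, apply Lemma~\ref{lem:frame} with $k=2$, followed by Lemma~\ref{lem:struct3}. Here $E_n$ consists of the integers within $K$ of the size of a $3$-cluster whose order is within $K$ of $n$. We have $|E_n|=o(n^2)$ by Lemma~\ref{lem:three}.

\medskip\noindent\textbf{Case 1: $r=3$.}
A $4$-frame of size $3m$ contains $(m,f)$. So, by $(*)$, all but $o(n^2)$ of the sizes of density less than $\theta$ lie in $S_n$.

\medskip\noindent\textbf{Case 2: $r=4$ and $(m,f)$ is not $4$-flexible.}
By \eqref{eq:low}, the sizes of density less than $1/4$ lie in $S_n$. Some $\B$-family does not realise $(m,f)$. By Lemma~\ref{lem:flex4}, each size of density between $1/4$ and $1/2$ is attained by a $4$-cluster or by a member of this family. All these graphs avoid $(m,f)$, by Observation~\ref{obs:avoid}.

\medskip\noindent\textbf{Case 3: $r=4$ and $(m,f)$ is $4$-flexible.}
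Again the sizes of density less than $1/4$ lie in $S_n$. Let $e\notin E_n$ have density between $1/4$ and $\theta$. By $(*)$, Lemma~\ref{lem:struct4} and Observation~\ref{obs:avoid}, we have $e\in S_n$ if and only if no $4$-cluster has order $n$ and size $e$. By Lemma~\ref{lem:four}, this holds if and only if $D(n,e)$ is excluded, apart from the $O(\log n)$ values of $e$ for which $D(n,e)=4^hD'$ with $D'<D_0$.

It remains to find the proportion of $e$ in this range for which $D(n,e)$ is excluded. If $n$ is odd, then $D(n,e)\equiv3\pmod8$, so the proportion is $0$. If $n$ is even, then $D(n,e)$ is excluded exactly when $N=2e+n-n^2/4$ is. For $n\equiv2\pmod4$, the number $N$ runs through consecutive odd integers, of which a quarter are excluded. For $n\equiv0\pmod4$, it runs through consecutive even integers, and the proportion excluded tends to $2\sum_{h\ge1}4^{-h}/8=1/12$. In each case the proportion is $\lambda(n)+o(1)$.
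\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
We use the fact that a $k$-cluster of order $m$ has density at least $1/k-O(1/m)$.

In (i) and (ii), apply Lemma~\ref{lem:flex4} to $(m,f)$. Either $r\le3$, or the pair is $4$-flexible and $r=4$, since the members of $\B_0$ are $5$-clusters. In (i) we have $r\ge2$, and the pair is $3$-flexible by Lemma~\ref{lem:flex3}. In (ii) we have $r\ge3$, and the pair is not $3$-flexible, because the members of $\A_+$ are too dense. Both statements now follow from Theorem~\ref{thm:exact}, together with \eqref{eq:low} and Lemma~\ref{lem:high} when $r=2$.

In (iii) we have $r\ge4$, and the members of $\B_+$ are too dense to realise $(m,f)$. So Theorem~\ref{thm:exact} applies if $r=4$. The case $r\ge5$ is the theorem of He, Ma and Zhao \cite{HMZ}.
\end{proof}

\subsection{Finding the counterexamples}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
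The two explicit pairs are special, since
\[
630=T(36)=T(59)-T(47)=14\cdot45,\qquad 325=T(26)=T(38)-T(28)=13\cdot25.
\]
The table below and Observation~\ref{obs:count} show that both are $3$-flexible. In the first four rows, each triple is followed by its value of $\sum T(x_i)$. The last two rows give $(x,y,z)$, where $T(m)-f$ equals $1081$ and $378$, respectively.
\begin{center}
\begin{tabular}{l|ll|ll}
&\multicolumn{2}{c|}{$(59,630)$}&\multicolumn{2}{c}{$(38,325)$}\\\hline
$\A_0$&$(25,24,9)$&$612$&$(22,14,1)$&$322$\\
$\A_1,\ \A_+$&$(25,24,10)$&$621$&$(19,18,1)$&$324$\\
$\A_2$&$(24,24,12)$&$618$&$(19,18,2)$&$325$\\
$\A_-$&$(25,25,9)$&$636$&$(20,17,1)$&$326$\\\hline
$\A_2^*$&$(23,11,23)$&&$(3,6,18)$&\\
$\A_3^*$&$(23,23,12)$&&$(6,12,17)$&
\end{tabular}
\end{center}

For $(59,630)$ we have $(6f+3m-m^2)/2=238\equiv2\pmod4$, so the rank is at least $3$ by Lemma~\ref{lem:three}. The quadruple $(33,10,9,7)$ solves $(59,630)$, so the rank is exactly $3$. By Theorem~\ref{thm:exact}, $\sigma(59,630)=1/2$.

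For $(38,325)$, the number $D(38,325)=4\cdot327$ is excluded, so the rank is at least $4$ by Lemma~\ref{lem:four}(i). The quadruples
\[
(25,7,3,2),\quad(24,10,3,2),\quad(24,8,7,1),\quad(24,9,5,3)
\]
solve $(37,325)$, $(39,325)$, $(40,325)$ and $(41,325)$, respectively. The quadruples $(25,6,4,3)$ and $(25,6,5,2)$ solve $(38,324)$ and $(38,326)$. So the pair is $4$-flexible. As $\B_0$ realises it, its rank is exactly $4$. By Theorem~\ref{thm:exact}, $\sigma(38,325)=5/16$.

We now extend each example to an infinite family. Note that if $f>0$ and $m^2-4f=d^2$ for an integer $d\ge0$, then $f=c(m-c)$ for the positive integer $c=(m-d)/2$.

\medskip\noindent\textbf{Rank $3$.}
Let $m=5t-1$ and $f=T(3t)$. Then $f=T(m)-T(4t-1)$ and $m^2-4f=7t^2-4t+1$. The equation $d^2=7t^2-4t+1$ has the solution $(t,d)=(12,31)$, and it is preserved by
\[
(t,d)\mapsto(8t+3d-2,\ 21t+8d-6).
\]
(It is a form of the Pell equation $x^2-7d^2=-3$, which He, Ma and Zhao \cite{HMZ} used to construct pairs of rank $2$.) The map exchanges the parities of $t$ and $d$, so we obtain infinitely many special pairs with $t$ even. For these, $(6f+3m-m^2)/2=t^2+8t-2\equiv2\pmod4$, so the rank is at least $3$. Their densities tend to $9/25$ and $m$ is odd, so for large $t$ the rank is exactly $3$ by Lemma~\ref{lem:flex4}. Theorem~\ref{thm:large}(i) gives $\sigma(m,f)=1/2$.

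\medskip\noindent\textbf{Rank $4$.}
Let $m=29t-20$ and $f=T(20t-14)$. Then $f=T(m)-T(21t-14)$ and $m^2-4f=41t^2-20$. The equation $d^2=41t^2-20$ has the solution $(t,d)=(2,12)$, and it is preserved by
\[
(t,d)\mapsto(2049t+320d,\ 13120t+2049d).
\]
This map is the identity modulo $64$, so we obtain infinitely many special pairs with $t\equiv2\pmod{64}$. For these, $m\equiv38$ and $20t-14\equiv26\pmod{64}$. It follows that $D(m,f)/4=2f+m-m^2/4\equiv7\pmod8$, so the rank is at least $4$. Their densities tend to $400/841$, which lies between $1/3$ and $1/2$. For large $t$, Theorem~\ref{thm:large}(i) shows that the rank is $4$ and that $\sigma(m,f)=5/16$.
\end{proof}

\section{Conclusion}\label{sec:conc}

We determined $\sigma(m,f)$ for all special pairs of rank $3$ and $4$, and found that Conjecture~\ref{conj:efrs} fails infinitely often in each rank. The two explicit counterexamples are elementary: the proofs that $\sigma(59,630)=1/2$ and $\sigma(38,325)\ge5/16$ do not use Theorem~\ref{thm:duke}.

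Theorem~\ref{thm:main} allows the value $13/48$, but we have no example in which it is attained. By Theorem~\ref{thm:large}(ii) and Lemma~\ref{lem:four}(i), a positive answer to the following Diophantine question would provide one.

\begin{qn}
Are there, for some $\eps>0$, infinitely many special pairs $(m,f)$ of density in $[\frac14+\eps,\frac13-\eps]$ for which $8f+4m-m^2$ is not a sum of three squares?
\end{qn}

It would also be interesting to determine $\sigma(m,f)$ when neither $(m,f)$ nor $(m,T(m)-f)$ is special. Lemmas~\ref{lem:struct4} and~\ref{lem:struct3} do not require the pair to be special, but Lemma~\ref{lem:frame} does. One would therefore also have to analyse frames in which some of the blocks are independent sets.

\end{document}
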